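\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cost}{cost}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title[Independence in II$_1$ Factors]{Matrix ultraproducts have a canonical independence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

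\begin{document}
\begin{abstract}
We construct a nontrivial independence relation, in the sense of Adler, on every II$_1$ factor that is elementarily equivalent to a matrix ultraproduct. It is defined using free entropy, and it implies freeness with amalgamation. It is also canonical: every nontrivial independence relation on such a factor implies it. By contrast, a II$_1$ factor with property Gamma has only the trivial independence relation, and no II$_1$ factor has a strict one. In particular, no II$_1$ factor is real rosy.
\end{abstract}
\maketitle

\section{Introduction}

Much of the structure theory in model theory rests on a notion of independence. Since II$_1$ factors are unstable \cite{FHS1}, stability theory does not supply one for them. Goldbring, Hart and Sinclair \cite{GHS} asked whether they might nevertheless carry well-behaved independence relations and, in particular, whether some II$_1$ factor has a strict independence relation in the sense of Adler \cite{Adler}, that is, is real rosy. Their candidate was independence with respect to conditional expectations. (The axioms are recalled in Section \ref{sec:ind}. A relation is \emph{strict} if only algebraic elements are independent from themselves. It is \emph{trivial} if everything is independent from everything; the trivial relation satisfies every axiom except strictness.) We first show that no II$_1$ factor has a strict independence relation, and that a factor with property Gamma, such as the hyperfinite factor $\R$, has only the trivial one (Theorem \ref{thm:neg}).

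This leaves the basic question: does any II$_1$ factor have a nontrivial independence relation? Our main result is that every \emph{pseudomatricial} factor has one, and indeed a canonical one. (A II$_1$ factor is pseudomatricial if it is elementarily equivalent to an ultraproduct of matrix algebras. These factors realize continuum many theories \cite{AT,AG}.) Informally, $A$ is \emph{entropically independent} from $B$ over $C$ if, given $C$, knowing $B$ does not lower the free entropy of approximations to $A$. We prove that this is an independence relation (Theorem \ref{thm:exist}), and that it implies freeness with amalgamation over a subalgebra determined by $C$ (Theorem \ref{thm:free}). We then prove that every nontrivial independence relation implies it (Theorem \ref{thm:canon}). Thus entropic independence plays the role that thorn-independence plays among strict relations, and it is singled out by axioms that mention neither matrices nor volumes. One consequence is that, in a pseudomatricial factor, any nontrivial independence relation whatsoever implies Voiculescu's free independence.

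The entropy we use is a variant of Jekel's extension to types \cite{J1} of Voiculescu's microstates free entropy \cite{V94}. Its use as a dimension is modeled on Hrushovski's coarse dimension \cite{Hru}, with the difference that we may not expand the language. The approach to entropy through stochastic control goes back to \cite{BD} and was developed in this setting in \cite{GJNP,J2}; in \cite{J2}, Jekel obtains a chain rule using a class of formulas enlarged by Gaussian averages. We stay within ordinary formulas by adapting Lautemann's trick from complexity theory \cite{Lau}. Theorem \ref{thm:neg}(1) is an abstract counterpart of an absorption property of Hayes's $1$-bounded entropy \cite{Hayes}. Precursors of Theorem \ref{thm:free}, for particular random matrix ensembles, include \cite{ACDGM,JKE,Shl}.

We use the continuous logic of tracial von Neumann algebras from \cite{FHS2}. We work in a $\bar\kappa$-saturated and strongly $\bar\kappa$-homogeneous II$_1$ factor $\M$, where $\bar\kappa$ is a strong limit cardinal of cofinality greater than $2^{\aleph_0}$. Sets and families are \emph{small}, that is, of size less than $\bar\kappa$, unless they are defined otherwise. Juxtaposition of sets denotes union, $\gen{A}$ is the von Neumann algebra generated by $A$, and $A'\equiv_C A$ means equality of types over $C$. To \emph{move $A$ over $C$} is to replace it by such an $A'$. For tuples, $\|x\|_2^2=\sum_i\tau(x_i^*x_i)$, and products and functional calculus are taken coordinatewise. All traces are normalized.

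\section{Independence Relations on II$_1$ Factors}\label{sec:ind}

An \emph{independence relation} is a relation $A\ind_C B$ on small subsets of $\M$ with the following properties.
\begin{itemize}
\item \emph{Invariance} under $\Aut(\M)$.
\item \emph{Symmetry}: $A\ind_CB$ implies $B\ind_CA$.
\item \emph{Monotonicity and normality}: $A\ind_CB$ implies $A_0\ind_CB_0$ whenever $A_0\subseteq AC$ and $B_0\subseteq BC$.
\item \emph{Base monotonicity and transitivity}: $A\ind_CBD$ if and only if $A\ind_CB$ and $A\ind_{BC}D$.
\item \emph{Extension}: if $A\ind_CB$ and $D$ is given, then $A'\ind_CBD$ for some $A'\equiv_{BC}A$.
\item \emph{Finite character}: if $A\ind_CB_0$ for all finite $B_0\subseteq B$, then $A\ind_CB$.
\item \emph{Local character}: for every $A$ there is a small cardinal $\kappa$ such that every $B$ has a subset $C$ with $|C|<\kappa$ and $A\ind_CB$.
\end{itemize}
These are the axioms of \cite{Adler}, where symmetry is derived from the others. The \emph{closure} of $C$ is the possibly large set
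$$\cl(C)=\{a\in\M: a\ind_Ca\}.$$
The relation is strict if $\cl(C)\subseteq\acl(C)$ for all $C$. We collect some routine consequences of the axioms.

\begin{lemma}\label{lem:basic}
Let $\ind$ be an independence relation.
\begin{enumerate}
\item Any $A$ can be moved over $C$ so that $A\ind_CD$. If $A\ind_CB$, then $\gen{AC}\ind_C\gen{BC}$.
\item If $A_i\ind_CDA_{<i}$ for all $i<\lambda$, then $A_{<\lambda}\ind_CD$, and any two disjoint subfamilies are independent over $CD$.
\item If $\kappa$ is regular and witnesses local character for $A$, and $(D_i)_{i<\kappa}$ is increasing, then $A\ind_{D_i}D_{i+1}$ for all sufficiently large $i$.
\item If $a\in\cl(BC)$ and $a\ind_CB$, then $a\in\cl(C)$.
\item $\cl(C)$ is a von Neumann algebra that contains $C$ and increases with $C$. A small subset of it is independent over $C$ from every set, and adding such a subset to $C$ changes neither $\cl(C)$ nor $\ind_C$.
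\item If $\cl(E)=\M$ for some small $E$, then $\ind$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Local character and base monotonicity give $A\ind_CC$. Now (1) follows from extension and symmetry, since an automorphism fixing $BC$ fixes $\gen{BC}$. For (2), reduce to finitely many indices and induct on the largest one. For (3), apply local character to $\bigcup_iD_i$ and use base monotonicity. Item (4) is an instance of transitivity.

If $a\ind_Ca$, then extension, which cannot move $a$, gives $a\ind_CD$ for all $D$. By transitivity and finite character the same holds for every small $A\subseteq\cl(C)$, and hence for $\gen{AC}$. This implies (5). For (6), given $A,B,C$, move $E$ so that $E\ind_CA$. We still have $\cl(E)=\M$, so $A\ind_{CE}B$, and therefore $A\ind_CB$.
\end{proof}

A \emph{Rademacher family} is a family of commuting self-adjoint unitaries in which every nonempty product of distinct members has trace zero. Two finite Rademacher families of the same length are unitarily conjugate, because $\M$ is a factor. By saturation, the same is true for any small length.

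\begin{lemma}\label{lem:rad}
For every independence relation there is a small ordinal $\lambda$ such that $Z'\cap\M\subseteq\cl(Z)$ for every Rademacher family $Z$ of length $\lambda$.
\end{lemma}

\begin{proof}
Fix a regular $\kappa$ that witnesses local character for all single elements. We claim that there is $\lambda<\kappa$ such that, whenever $Z$ has length $\lambda$ and $Zq$ is Rademacher, $q\in\cl(Z)$.

Suppose not, and fix a Rademacher family $P=(p_i)_{i<\kappa}$. By recursion, choose a Rademacher family $(q_i)_{i<\kappa}$ with $q_i\notin\cl(q_{<i})$, moving each $q_i$ over $q_{<i}$ so that $q_i\ind_{q_{<i}}P$. There is a unitary $u$ with $up_iu^*=q_i$ for all $i$. For large $i$ we have $u\ind_{Pq_{<i}}q_i$. Since $q_i\in\gen{uP}$, this gives $q_i\in\cl(Pq_{<i})$. Then $q_i\in\cl(q_{<i})$ by Lemma \ref{lem:basic}(4), a contradiction.

Now let $Z$ have length $\lambda$, and let $x$ be a self-adjoint unitary commuting with $Z$. There is a self-adjoint unitary $q$ that commutes with $Zx$ and is orthogonal to $\gen{Zx}$: for a finite part of $Z$ one halves each minimal projection, and saturation does the rest. Both $q$ and $xq$ extend $Z$ to a Rademacher family, so $x=(xq)q\in\cl(Z)$. Such elements $x$ generate $Z'\cap\M$.
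\end{proof}

\begin{thm}\label{thm:neg}
Let $\ind$ be an independence relation on a II$_1$ factor $\M$.
\begin{enumerate}
\item If $\gen{C}$ is diffuse, then $\gen{C}'\cap\M\subseteq\cl(C)$.
\item $\ind$ is not strict.
\item If $\M$ has property Gamma, then $\ind$ is trivial.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\lambda$ be as in Lemma \ref{lem:rad}. Extend a Rademacher family $Z$ of length $\lambda$ by further members $q_0,q_1,\dots$. These are conjugate over $Z$ and at mutual distance $\sqrt2$. Thus $q_0\in\cl(Z)\setminus\acl(Z)$, proving (2).

Next suppose that every small set of realizations of $\tp(x/C)$ commutes with some Rademacher family of length $\lambda$. We claim that $x\in\cl(C)$. Take a regular $\kappa$ witnessing local character for these families. Choose $x_i\equiv_Cx$ with $x_i\ind_Cx_{<i}$ for $i<\kappa$, and such a family $Z$ commuting with all the $x_i$. For large $i$ we have $Z\ind_{Cx_{<i}}x_i$, and so $x_i\ind_CZ$. As $x_i\in\cl(Z)$, Lemma \ref{lem:basic}(4) gives $x_i\in\cl(C)$. The claim follows by invariance.

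In (1), the algebra $\gen{C}$ contains an infinite Rademacher family, so by saturation the claim applies to every $x$ commuting with $\gen{C}$.

In (3), a separable model of the theory also has property Gamma \cite{FHS3}, and hence has a central sequence of self-adjoint unitaries of trace zero \cite{Dix}. Such a sequence tends weakly to zero. By elementarity and saturation, every small subset of $\M$ therefore commutes with, and is orthogonal to, some self-adjoint unitary. By recursion, every small set commutes with a Rademacher family of length $\lambda$. The claim gives $\cl(\emptyset)=\M$, and Lemma \ref{lem:basic}(6) applies.
\end{proof}

The proof of (2) needs only the first claim in the proof of Lemma \ref{lem:rad}, which does not use finite character. So it also covers the weaker axioms used for continuous logic in \cite{EG}.

\section{Generic Unitaries}

From now on, $\M$ is elementarily equivalent to $\prod_\U M_n(\C)$, where $\U$ is a nonprincipal ultrafilter on $\mathbb N$.

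By a \emph{predicate} we mean a sequence $\varphi=(\varphi_n)$ of continuous real functions on a fixed product of operator norm balls and unitary groups of $M_n(\C)$, with the following property: for every $\varepsilon>0$, some formula is uniformly within $\varepsilon$ of $\varphi_n$ for $\U$-almost all $n$. A predicate has an interpretation in $\M$, and inequalities between predicates that hold in $M_n(\C)$ up to $o(1)$ hold in $\M$. A predicate \emph{over $D$} is one with finitely many parameters from $D$ substituted.

On tuples we also use the metric $d(x,x')=\sum_i\tau(|x_i-x_i'|)$. Any predicate $\varphi(x,y)$ is the uniform limit, as $L\to\infty$, of the predicates
$$\sup_{x'}\big[\varphi(x',y)-Ld(x,x')\big].$$
These are $L$-Lipschitz in $x$ for $d$, and hence Lipschitz for $\|\cdot\|_2$.

We use concentration of measure in the following form \cite[Corollary 17]{MM}. There is $c>0$ such that, for all $n$ and $k$, a function on $U(n)^k$ that is $L$-Lipschitz for $\|\cdot\|_2$ exceeds its mean by $t$ with Haar probability at most $\exp(-cn^2t^2/L^2)$.

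\begin{lemma}\label{lem:avg}
Let $\varphi(x,y)$ be a predicate, with $x$ a $k$-tuple of unitaries. Then $\E\varphi(y):=\int_{U(n)^k}\varphi_n(x,y)\,dx$ is a predicate, and $\E|\varphi-\E\varphi|=0$ in $\M$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is $L$-Lipschitz in $x$ for $\|\cdot\|_2$. Put
$$\varphi^{(r)}(y)=\inf_{u_1,\dots,u_r}\ \sup_x\ \frac1r\sum_{j=1}^r\varphi(u_jx,y),$$
where the $u_j$ range over $k$-tuples of unitaries. Integrating over $x$ shows that $\varphi^{(r)}\ge\E\varphi$.

Fix $\varepsilon>0$. The group $U(n)^k$ has an $(\varepsilon/L)$-net of size at most $\exp(Kn^2)$, with $K$ independent of $n$. For fixed $x$ and $y$, the displayed average is an $(L/\sqrt r)$-Lipschitz function of $(u_1,\dots,u_r)$ with mean $\E\varphi(y)$. It therefore exceeds $\E\varphi(y)+\varepsilon$ with probability at most $\exp(-crn^2\varepsilon^2/L^2)$. If $cr\varepsilon^2>KL^2$, a union bound over the net gives $\varphi^{(r)}\le\E\varphi+2\varepsilon$ for all $n$. This proves the first assertion, and the second is immediate from concentration.
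\end{proof}

A finite tuple $g$ of unitaries in $\M$ is \emph{generic over $D$} if $\varphi(g)=\E\varphi$ for every predicate $\varphi$ over $D$.

\begin{lemma}\label{lem:gen}\
\begin{enumerate}
\item Generic $k$-tuples over $D$ exist, have the same type over $D$, and are generic over $\gen{D}$.
\item $(g,g')$ is generic over $D$ if and only if $g$ is generic over $D$ and $g'$ is generic over $Dg$. The order of the coordinates is immaterial.
\item If $g$ is generic over $D$, so are $g^*$ and $ugv$, for unitaries $u,v$ from $\gen{D}$.
\item The coordinates of a tuple generic over $D$ are free Haar unitaries, free from $\gen{D}$.
\item If $g$ is generic over $D$ and $z\in\gen{D}$ is a Haar unitary, then $gzg^*$ is generic over $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For existence, use saturation and the inequality $\inf_x\psi\le\E\psi=0$ for $\psi=\sum_i|\varphi_i-\E\varphi_i|$. By Kaplansky density, predicates over $\gen{D}$ are uniform limits of predicates over $D$, and (1) follows. The ``if'' part of (2) is Fubini's theorem, and the converse then follows from uniqueness of the generic type. Item (3) is invariance of Haar measure. Item (4) is Voiculescu's theorem that independent Haar unitaries are asymptotically free from each other and from any bounded deterministic matrices \cite{V98}.

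For (5), take $g_0$ generic over $D$. Any two Haar unitaries in $\M$ are conjugate, so $z=vg_0v^*$ for some unitary $v$. By (1), we may assume that $g$ is generic over $Dg_0v$. Then the product $g_1=gv$ is generic over $Dg_0$, so $g_0$ is generic over $Dg_1$. By (3), so is $g_1g_0g_1^*=gzg^*$.
\end{proof}

\section{Entropy}

Let $S$ denote a $k$-tuple of independent GUE matrices, with density proportional to $\exp(-n^2\|S\|_2^2/2)$. For a predicate $\varphi(x,y)$, with $x$ a $k$-tuple of unitaries, define its \emph{pressure} by
$$P\varphi(y)=\frac1{n^2}\log\mathbf E\exp\big(n^2\varphi_n(e^{iS},y)\big).$$
Here $\mathbf E$ is ordinary expectation. The operation $P$ is a contraction for the uniform norm.

Let $s:\mathbb T\to[-2,2]$ send $e^{2\pi i\theta}$, for $0\le\theta<1$, to the $\theta$-quantile of the semicircle law. This map is injective, and $s(g)$ is a standard semicircular element whenever $g$ is a Haar unitary.

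A \emph{play over $D$ of length $m$} is a sequence $\Pi=(h_1,g_1,\dots,h_m,g_m)$ of $k$-tuples in $\M$ such that each $h_j$ is self-adjoint and each $g_j$ is generic over $Dh_{\le j}g_{<j}$. Its \emph{outcome} and \emph{cost} are
$$x(\Pi)=\exp\Big(i\sum_{j=1}^m\Big(\frac{h_j}m+\frac{s(g_j)}{\sqrt m}\Big)\Big),\qquad \cost(\Pi)=\frac1{2m}\sum_{j=1}^m\|h_j\|_2^2.$$

\begin{prop}\label{prop:press}
The pressure of a predicate is a predicate. Moreover, let $\varphi(x)$ be a predicate over $D$.
\begin{enumerate}
\item $P\varphi\ge\varphi(x(\Pi))-\cost(\Pi)$ for every play $\Pi$ over $D$.
\item If $\varphi$ is $L$-Lipschitz for $d$, then for every $m$ there is a play $\Pi$ over $D$ of length $m$, with all coordinates of the $h_j$ of norm at most $L$, such that
$$P\varphi\le\varphi(x(\Pi))-\cost(\Pi)+kL^2/\sqrt m.$$
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\varphi$ is $L$-Lipschitz in $x$ for $d$. Fix $n$ and the parameters, and put $F(X)=\varphi_n(e^{iX},y)$ for self-adjoint tuples $X$. Since $d(e^{iX},e^{iX'})\le d(X,X')$, the function $F$ is $L$-Lipschitz for $d$. For $R\ge L$, set
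$$Q=\sup_{h_1}\mathbf E_{S_1}\cdots\sup_{h_m}\mathbf E_{S_m}\Big[F\Big(\sum_j\Big(\frac{h_j}m+\frac{S_j}{\sqrt m}\Big)\Big)-\frac1{2m}\sum_j\|h_j\|_2^2\Big].$$
Here the $S_j$ are independent copies of $S$, and the $h_j$ range over self-adjoint tuples with coordinates of norm at most $R$. We claim that
\begin{equation}\label{eq:Q}
Q\le P\varphi\le Q+kL^2/\sqrt m.
\end{equation}
A shift of the Gaussian variable and Jensen's inequality give, for Lipschitz $G$,
$$n^{-2}\log\mathbf E\,e^{n^2G(S/\sqrt m)}\ge\mathbf E\,G(h/m+S/\sqrt m)-\|h\|_2^2/2m.$$
Applying this $m$ times proves the first inequality.

For the second we use the F\"ollmer drift; see \cite{BD,Lehec}. Let $B_t$ be the Brownian motion with $B_1$ distributed as $S$, and put
$$V(t,X)=n^{-2}\log\mathbf E\,e^{n^2F(X+B_{1-t})}.$$
For $t<1$ this function is smooth and satisfies
$$\partial_tV+\tfrac1{2n^2}\Delta V+\tfrac12\|\nabla V\|_2^2=0.$$
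It is $L$-Lipschitz in $X$ for $d$, so the coordinates of $\nabla V$ have operator norm at most $L$. Solve $dX_t=\alpha_t\,dt+dB_t$ with $\alpha_t=\nabla V(t,X_t)$ and $X_0=0$. By It\^o's formula, $\alpha_t$ is a martingale and
$$P\varphi=V(0,0)=\mathbf E\Big[F(X_1)-\frac12\int_0^1\|\alpha_t\|_2^2\,dt\Big].$$
Let $\alpha'_t=\alpha_{\lfloor mt\rfloor/m}$. Orthogonality of martingale increments gives
$$\mathbf E\|\alpha_t'\|_2^2\le\mathbf E\|\alpha_t\|_2^2,\qquad\int_0^1\mathbf E\|\alpha_t-\alpha_t'\|_2^2\,dt\le kL^2/m.$$
Since $d(X,X')\le\sqrt k\,\|X-X'\|_2$, we obtain
$$P\varphi\le\mathbf E\Big[F\Big(B_1+\int_0^1\alpha'_t\,dt\Big)-\frac12\int_0^1\|\alpha'_t\|_2^2\,dt\Big]+\frac{kL^2}{\sqrt m}.$$
The drift $\alpha'$ is adapted and constant on each of the $m$ intervals. Conditioning on the intervals successively, starting with the last, bounds the expectation by $Q$. This proves \eqref{eq:Q}.

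Let $g$ be Haar distributed on $U(n)^k$. The coordinates of $S$ and of $s(g)$ are invariant in law under conjugation, and their spectral measures converge to the semicircle law. Matching eigenvectors and ordered eigenvalues couples them so that $\mathbf E\,d(S,s(g))\to0$. Hence replacing each $S_j$ by $s(g_j)$ changes $Q$ by $o(1)$, uniformly in the parameters. Replacing $s$ by a continuous function close to it in $L^1(\mathbb T)$ changes $Q$ by as little as we please. By Lemma \ref{lem:avg}, $Q$ is a predicate, and by \eqref{eq:Q} so is $P\varphi$.

In $\M$, each Haar average is computed by evaluating at a generic tuple, and each supremum is attained, by saturation. So the value of $Q$ in $\M$ is the maximum of $\varphi(x(\Pi))-\cost(\Pi)$ over the plays over $D$ of length $m$ with norm bound $R$. Now (1) and (2) follow from \eqref{eq:Q}.
\end{proof}

For a finite tuple $a$ of unitaries in $\M$, define
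$$\chi(a\mid D)=\inf\{P\varphi-\varphi(a):\varphi\text{ a predicate over }D\}\in[-\infty,0].$$
This quantity is invariant under automorphisms and under permutations of the coordinates of $a$. It satisfies $\chi(a\mid D)=\chi(a\mid\gen{D})$, and it is the infimum of $\chi(a\mid D_0)$ over the finite $D_0\subseteq D$. The condition $\chi(x\mid D)\ge r$ is a partial type over $D$. By Proposition \ref{prop:press}(1), every play over $D$ satisfies
\begin{equation}\label{eq:sound}
\chi(x(\Pi)\mid D)\ge-\cost(\Pi).
\end{equation}

\begin{lemma}\label{lem:chain}
$\chi(a,a'\mid D)=\chi(a\mid Da')+\chi(a'\mid D)$.
\end{lemma}

\begin{proof}
Write $P_x$ and $P_{x'}$ for the pressures in the two groups of variables. By Fubini's theorem, the joint pressure is $P_{x'}P_x$. For a predicate $\varphi(x,x')$ over $D$, the function $P_x\varphi$ is again a predicate over $D$, so
$$P_{x'}P_x\varphi\ge(P_x\varphi)(a')+\chi(a'\mid D)\ge\varphi(a,a')+\chi(a\mid Da')+\chi(a'\mid D).$$
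This proves one inequality. For the other, let $\psi(x')$ be a predicate over $D$. The predicate $\varphi-P_x\varphi+\psi$ has joint pressure $P_{x'}\psi$. Hence
$$\chi(a,a'\mid D)\le\big[(P_x\varphi)(a')-\varphi(a,a')\big]+\big[P_{x'}\psi-\psi(a')\big].$$
Take the infimum over $\varphi$ and $\psi$.
\end{proof}

\begin{lemma}\label{lem:reach}
Suppose that $\chi(a\mid C)>-\infty$, and let $L,\varepsilon>0$. There is a play $\Pi$ over $C$ with
$$\cost(\Pi)+Ld(x(\Pi),a)\le-\chi(a\mid C)+\varepsilon.$$
If such a $\Pi$ is a play over $D\supseteq C$, then every predicate $\varphi$ over $D$ that is $L$-Lipschitz for $d$ satisfies
\begin{equation}\label{eq:transfer}
P\varphi-\varphi(a)\ge\chi(a\mid C)-\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=-\chi(a\mid C)$, and fix $m$ with $kL^2/\sqrt m\le\varepsilon$. Let $\psi\ge0$ be a formula over $C$ with $\psi(a)=0$, and put
$$\theta(x)=\sup_{x'}\big[-Ld(x,x')-\psi(x')\big].$$
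Then $\theta$ is $L$-Lipschitz and $\theta(a)=0$, so $P\theta\ge-r$. By Proposition \ref{prop:press}(2), there are a play $\Pi$ over $C$, of length $m$ and with norm bound $L$, and a tuple $a'$ such that
$$\cost(\Pi)+Ld(x(\Pi),a')+\psi(a')\le r+\varepsilon.$$
Such plays form a type-definable set over $C$, on which the cost and the outcome depend continuously on the type. The family of formulas $\psi$ is closed under sums and positive multiples. So by saturation we can find $\Pi$ and $a'\equiv_Ca$ with $\cost(\Pi)+Ld(x(\Pi),a')\le r+\varepsilon$. Now move $a'$ to $a$. The last assertion follows from Proposition \ref{prop:press}(1).
\end{proof}

A family $W$ of unitaries is \emph{regular over $C$} if $\chi(w\mid C)>-\infty$ for every finite subtuple $w$ of $W$. We write
$$W\perp_CB$$
if $W$ is regular over $C$ and $\chi(w\mid BC)=\chi(w\mid C)$ for all such $w$. When $W$ is finite, it suffices to check this for $w=W$. Indeed, both terms in the chain rule can only decrease when the base grows. The chain rule also shows that, for families $V,W$ regular over $C$,
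\begin{equation}\label{eq:sym}
V\perp_CW\iff W\perp_CV.
\end{equation}

\begin{lemma}\label{lem:ext}\
\begin{enumerate}
\item If $W$ is regular over $C$ and $B$ is given, then $W$ can be moved over $C$ so that $W\perp_CB$.
\item For any $A$ and $C$ there is a family $W$, regular over $C$, with $A\subseteq\gen{W}$. If $A$ is countable, then $W$ can be taken countable.
\item Let $g$ be generic over $C$, and put $\hat g=e^{is(g)}$. Then $\gen{\hat g}=\gen{g}$. For $D\supseteq C$, the tuple $g$ is generic over $D$ if and only if $\chi(\hat g\mid D)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness we may assume that $W=a$ is finite. Given $L$ and $\varepsilon$, take $\Pi$ as in Lemma \ref{lem:reach}. For $j=1,\dots,m$ in turn, apply to $(\Pi,a)$ an automorphism that fixes $Ch_{\le j}g_{<j}$ and makes $g_j$ generic over $BCh_{\le j}g_{<j}$. The result is a play over $BC$. So the image of $a$ satisfies \eqref{eq:transfer} for all $L$-Lipschitz predicates over $BC$. By compactness, some $a'\equiv_Ca$ does so for all $L$ and $\varepsilon$, and then $\chi(a'\mid BC)\ge\chi(a\mid C)$.

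(2) Let $u=e^{ih}$ be a unitary, with $h$ self-adjoint, and let $D$ be any set. Consider a play over $D$ with $h_j=0$ for $j<m$ and
$$h_m=m\Big(h-\sum_{j<m}s(g_j)/\sqrt m\Big).$$
Its outcome is within $2/\sqrt m$ of $u$, and is regular over $D$ by \eqref{eq:sound}. Now choose a set of unitaries generating $\gen{A}$, and well-order the pairs $(u,m)$. Choose such an outcome for each pair in turn, taking for $D$ the union of $C$ and the earlier outcomes. By the chain rule, the resulting family is regular over $C$.

(3) Since $|s|\le2<\pi$, the tuple $g$ is a fixed Borel function of $\hat g$. If $g$ is generic over $D$, then $\chi(\hat g\mid D)=0$ by \eqref{eq:sound}. Conversely, suppose that $\chi(\hat g\mid D)=0$, and let $g_1$ be generic over $D$. Let $\varphi$ be a Lipschitz predicate over $D$. Gaussian concentration and the coupling in the proof of Proposition \ref{prop:press} give $P(t\varphi)\le t\varphi(\hat g_1)+Kt^2$ for some $K$ and all real $t$. Thus $t\varphi(\hat g)\le t\varphi(\hat g_1)+Kt^2$ for all $t$, and so $\varphi(\hat g)=\varphi(\hat g_1)$. Hence $\hat g\equiv_D\hat g_1$, and $g\equiv_Dg_1$.
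\end{proof}

\section{Entropic Independence}

We say that $A$ is \emph{entropically independent} from $B$ over $C$, and write $A\ind^e_CB$, if there is a family $W$ of unitaries such that
$$A\subseteq\gen{CW}\qquad\text{and}\qquad W\perp_CB.$$

\begin{lemma}\label{lem:test}
The following are equivalent:
\begin{enumerate}
\item $A\ind^e_CB$;
\item $B\ind^e_CA$;
\item for every finite tuple $w$ of unitaries, $w\perp_{AC}B$ implies $w\perp_CB$.
\end{enumerate}
Moreover, if $W$ is regular over $C$, then $W\ind^e_CB$ if and only if $W\perp_CB$.
\end{lemma}

\begin{proof}
It suffices to prove (2)$\Rightarrow$(3)$\Rightarrow$(1), since the roles of $A$ and $B$ can then be exchanged.

Assume (2), say $B\subseteq\gen{CV}$ and $V\perp_CA$, and let $w\perp_{AC}B$. By Lemma \ref{lem:ext}(1), we may move $w$ over $ABC$ so that $w\perp_{ABC}V$. Then $w\perp_{AC}V$, so $V\perp_{AC}w$ by \eqref{eq:sym}. Together with $V\perp_CA$, this gives $V\perp_Cw$. Hence $w\perp_CV$, and so $w\perp_CB$.

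Assume (3). Take $W$ regular over $AC$ with $A\subseteq\gen{W}$, and move it over $AC$ so that $W\perp_{AC}B$. Then $W\perp_CB$, which gives (1).

Finally, let $W$ be regular over $C$. If $W\perp_CB$, then $W\ind^e_CB$ by definition. If $W\ind^e_CB$, then (2) gives $V$ with $B\subseteq\gen{CV}$ and $V\perp_CW$. So $W\perp_CV$, and $W\perp_CB$.
\end{proof}

Combining this with Lemma \ref{lem:ext}(3), we see that for $g$ generic over $C$,
\begin{equation}\label{eq:geniff}
g\ind^e_CB\iff g\text{ is generic over }BC.
\end{equation}

\begin{thm}\label{thm:exist}
On a pseudomatricial II$_1$ factor, $\ind^e$ is a nontrivial independence relation. For countable sets, local character holds with $\kappa=\aleph_1$.
\end{thm}

\begin{proof}
Invariance, monotonicity, normality and base monotonicity are immediate from the definition, and symmetry is part of Lemma \ref{lem:test}.

For transitivity, suppose that $A\ind^e_CB$ and $A\ind^e_{BC}D$, and let $w\perp_{AC}BD$. Then $w\perp_{AC}B$ and $w\perp_{ABC}D$. By Lemma \ref{lem:test}(3), $w\perp_CB$ and $w\perp_{BC}D$, so $w\perp_CBD$. Finite character follows from Lemma \ref{lem:test}(3) as well, since $w\perp_CB$ holds as soon as $w\perp_CB_0$ for all finite $B_0\subseteq B$.

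For extension, let $W$ witness $A\ind^e_CB$, and move $WA$ over $BC$ so that $W\perp_{BC}D$. For local character, take $W$ regular over $B$, of size at most $|A|+\aleph_0$, with $A\subseteq\gen{W}$. For each finite subtuple $w$, some countable $C_w\subseteq B$ has $\chi(w\mid C_w)=\chi(w\mid B)$. Then $W\perp_CB$ for $C=\bigcup_wC_w$.

A generic unitary $g$ is not generic over $g$. By \eqref{eq:geniff} it is not independent from itself, so the relation is nontrivial.
\end{proof}

Write $\cl^e$ for the closure associated with $\ind^e$. The next theorem shows that $\ind^e$ is a strong form of the relation proposed in \cite{GHS}, once the base $\gen{C}$ is enlarged to $\cl^e(C)$.

\begin{thm}\label{thm:free}
Suppose that $A\ind^e_CB$, and let $K=\cl^e(C)$. Then $\gen{AK}$ and $\gen{BK}$ are free with amalgamation over $K$.
\end{thm}

\begin{proof}
Each element of $\gen{AK}$ or $\gen{BK}$ involves only countably many elements of $K$, and by Lemma \ref{lem:basic}(5) we may add small subsets of $K$ to $C$. Closing off under the conditional expectation $E_K$ in $\omega$ steps, we may thus assume that $A,B,C$ are von Neumann algebras, that $C\subseteq A\cap B$, and that $E_K=E_C$ on $\gen{AB}$. We must show that $A$ and $B$ are free over $C$. Call an element \emph{centered} if $E_C$ kills it.

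Choose $\sigma_j\in\Aut(\M/B)$, for $j<\omega$, with $\sigma_j(A)\ind^e_CB\,\sigma_0(A)\cdots\sigma_{j-1}(A)$. Put $\bar A=\bigcup_j\sigma_j(A)$, so that $\bar A\ind^e_CB$. We prove the following by induction on $k\ge0$.

\smallskip
\noindent\emph{Claim.} If $a_0,\dots,a_k\in A$ and $b_1,\dots,b_k\in B$ are centered, and $x=a_0b_1a_1\cdots b_ka_k$, then $\sigma_j(x)\to0$ weakly in $L^2(\M)$.
\smallskip

The claim implies that $\tau(xb)=\lim_j\tau(\sigma_j(x)b)=0$ for all $b\in B$. By traciality, this gives freeness over $C$.

To prove it, we may assume that the $b_i$ are self-adjoint. Let $z\in\M$ be the weak limit of a subsequence of $(\sigma_j(x))$. Splitting the subsequence into two infinite halves and using Lemma \ref{lem:basic}(2), we get $z\in\cl^e(B)$.

Next we show that $z\ind^e_CB$. This is clear if $k=0$, so let $k\ge1$. Take $V$ regular over $\bar A$ with $B\subseteq\gen{V}$. Let $g$ be a $k$-tuple generic over $\bar ABV$, and put $s_i=s(g_i)$. For $t>0$, let $x_{j,t}$ be the word $\sigma_j(x)$ with each $b_i$ replaced by $b_i+s_i/t$. Telescoping,
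$$x_{j,t}-\sigma_j(x)=t^{-1}\sum_{i=1}^k X_{ij}s_iY_{ij},\qquad X_{ij}=\sigma_j(a_0b_1\cdots b_{i-1}a_{i-1}),$$
where $(Y_{ij})_j$ is a bounded sequence in $N_i=\gen{\bar A,B,s_{i+1},\dots,s_k}$. Since $s_i$ is free from $N_i$, the map $X\otimes Y\mapsto Xs_iY$ is an isometry on $L^2(N_i)\otimes L^2(N_i)$. By induction, $X_{ij}\to0$ weakly as $j\to\infty$. Hence $x_{j,t}-\sigma_j(x)\to0$ weakly.

It follows that $z\in\gen{\bar Au_t}$ for all small $t$, where $u_t$ is the tuple with coordinates $\exp(i(s_l+tb_l))$. This tuple is the outcome of a play of length one over $\bar ABV$, with cost $O(t^2)$. For finite $v\subseteq V$, the chain rule and \eqref{eq:sound} give
$$\chi(v\mid\bar Az)\ge\chi(v\mid\bar Au_t)=\chi(v\mid\bar A)+\chi(u_t\mid\bar Av)-\chi(u_t\mid\bar A)\ge\chi(v\mid\bar A)-O(t^2).$$
So $V\perp_{\bar A}z$, and $B\ind^e_{\bar A}z$. By transitivity, $B\ind^e_Cz$.

By Lemma \ref{lem:basic}(4), $z\in K$. The $\sigma_j$ fix $C$ and therefore commute with $E_K$. Thus $E_K(\sigma_j(x))=E_C(x)$ for all $j$, and so $z=E_C(x)$. It remains to see that $\tau(xc)=0$ for $c\in C$. This is clear for $k=0$. For $k\ge1$, write $a_kca_0=a'+c'$ with $a'\in A$ centered and $c'\in C$. Then
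$$\tau(xc)=\tau(a'b_1a_1\cdots a_{k-1}b_k)+\tau(c'b_1a_1\cdots a_{k-1}b_k).$$
The first term vanishes by the claim for $k-1$. If $k=1$, the second vanishes because $b_1$ is centered. If $k\ge2$, it equals $\tau(a_1b_2\cdots a_{k-1}\cdot b_kc'b_1)$, which vanishes by the claim for $k-2$.
\end{proof}

\section{Canonicity}

In this section, $\ind$ is an arbitrary independence relation on the pseudomatricial factor $\M$, and $\cl$ is its closure. The key step is to show that $\ind$ must treat generic unitaries as $\ind^e$ does. If it did not, we could recover a generic unitary from data that are independent from it.

\begin{prop}\label{prop:key}
Suppose that $\ind$ is nontrivial. If a unitary $g$ is generic over $C$ and $g\ind_CB$, then $g$ is generic over $BC$.
\end{prop}

\begin{proof}
Suppose not. Then there are a finite tuple $b$ from $BC$ and a predicate $\psi(x,x')$ such that $\psi$ is $1$-Lipschitz in $x$ for $\|\cdot\|_2$, its Haar average over $x$ is identically zero, and $\psi(g,b)=2\eta>0$. We will show that $\ind$ is trivial.

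\smallskip
\noindent\emph{Step 1.} There are a countable set $X$ and a sequence $Y=(b_i)_{i<\omega_1}$ such that:
\begin{enumerate}
\item[(a)] $Y\ind_CgX$;
\item[(b)] $\psi(g,b_i)=2\eta$ for all $i$;
\item[(c)] if $g'$ is generic over $CX$, then $\psi(g',b_i)=0$ for some $i$.
\end{enumerate}

Let $D\supseteq Cg$ be a small $(|C|+\aleph_1)^+$-saturated elementary submodel, and move $b$ over $Cg$ so that $b\ind_CD$. By Theorem \ref{thm:exist}, $b\ind^e_XD$ for some countable $X\subseteq D$. Recursively choose $b_i\in D$ with the same type as $b$ over $CgXb_{<i}$. Then (b) holds, and
$$b_i\ind_CgXb_{<i},\qquad b_i\ind^e_{CX}b_{<i}.$$
The first relation gives (a). If $g'$ is generic over $CX$, then $g'\ind^e_{CXb_{<i}}b_i$ for large $i$. The second relation then gives $b_i\ind^e_{CX}g'$. By \eqref{eq:geniff}, $g'$ is generic over $b_i$, proving (c).

\smallskip
\noindent\emph{Step 2.} We encode a unitary $y$ that is generic over $C$. For a $k$-tuple $v$ of unitaries, put
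$$\pi(y,v)=(v_1yv_1^*)(v_2yv_2^*)\cdots(v_kyv_k^*).$$
Fix positive integers $k_\alpha$, for $\alpha<\omega_1$, taking every value unboundedly often. We choose $g_\alpha,X_\alpha,v_\alpha$ by recursion. Let $D_\alpha$ consist of $Cy$ and all the choices made before stage $\alpha$. Choose $g_\alpha$ generic over $D_\alpha$, then $X_\alpha$ with $g_\alpha X_\alpha\equiv_CgX$, and then a $k_\alpha$-tuple $v_\alpha$ generic over $D_\alpha g_\alpha X_\alpha$. Put
$$u_\alpha=g_\alpha\,\pi(y,v_\alpha)^*,\qquad E=C\cup\{u_\alpha,v_\alpha:\alpha<\omega_1\}.$$
By Lemma \ref{lem:gen}(2) and (3), the tuple $(u_\alpha,v_\alpha)$ is generic over $D_\alpha$. Hence any finitely many of these tuples are jointly generic over $Cy$, and so $y$ is generic over $E$.

By (a) and extension, we can now choose $Y_\alpha$ recursively so that
$$g_\alpha X_\alpha Y_\alpha\equiv_CgXY,\qquad Y_\alpha\ind_CD_{\omega_1}Y_{<\alpha}.$$
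Let $\bar Y=\bigcup_\alpha Y_\alpha$. Then $\bar Y\ind_CEy$, and so $y\ind_E\bar Y$.

\smallskip
\noindent\emph{Step 3.} If $y'\equiv_{E\bar Y}y$, then $y'$ is a scalar multiple of $y$.

Suppose instead that $|\tau(y^*y')|<1$, and let $\mu$ be the spectral measure of $y^*y'$. The free multiplicative convolution power $\mu^{\boxtimes k}$ has mean $\tau(y^*y')^k$, which tends to $0$. Splitting the $k$ factors into two halves, we see that every limit point of $(\mu^{\boxtimes k})$ is the law of a product of two free unitaries of trace zero. This law is Haar measure. So we can fix $k$ such that every unitary in $\M$ with law $\mu^{\boxtimes k}$ is within $\eta$ of a Haar unitary in $\|\cdot\|_2$.

For large $\alpha$ we have $y'\ind^e_{D_\alpha}D_{\alpha+1}$. Fix such an $\alpha$ with $k_\alpha=k$, and write $v=v_\alpha$ and $F=D_\alpha g_\alpha X_\alpha y'$. By base monotonicity and \eqref{eq:geniff}, $v$ is generic over $F$. Put
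$$z=\pi(y,v)^*\pi(y',v).$$
By Lemma \ref{lem:gen}(4), the pairs $(y_l,y_l')=(v_lyv_l^*,v_ly'v_l^*)$, for $l\le k$, are free from each other. We obtain $z$ from $1$ by applying the maps $\zeta\mapsto y_l^*\zeta y_l'$ in turn, and $y_l^*\zeta y_l'$ is conjugate to $\zeta\,(y_l'y_l^*)$. So $z$ has law $\mu^{\boxtimes k}$. Choose a Haar unitary $z_0$ with $\|z-z_0\|_2\le\eta$, and a unitary $v_0$ generic over $Fvz_0$.

The tuple $(v_0v_1,\dots,v_0v_k)$ is generic over $F$, and substituting it for $v$ turns $z$ into $v_0zv_0^*$. Hence $v_0zv_0^*\equiv_Fz$. Also $v_0z_0v_0^*$ is generic over $F$, by Lemma \ref{lem:gen}(5). Therefore $z$ is within $\eta$ of some unitary $z_1$ that is generic over $F$.

The product $g_\alpha z_1$ is generic over $CX_\alpha$. By (c), there is $b'\in Y_\alpha$ with $\psi(g_\alpha z_1,b')=0$, and then $\psi(g_\alpha z,b')\le\eta$. On the other hand, $g_\alpha z=u_\alpha\pi(y',v)$ and $y'\equiv_{E\bar Y}y$. By (b),
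$$\psi(g_\alpha z,b')=\psi(u_\alpha\pi(y,v),b')=\psi(g_\alpha,b')=2\eta,$$
a contradiction.

\smallskip
\noindent\emph{Step 4.} Since $y\ind_E\bar Y$, extension gives $y'\equiv_{E\bar Y}y$ with $y'\ind_Ey$. By Step 3, $y\in\gen{y'}$, so $y\in\cl(E)$. By invariance, $\cl(E)$ contains every unitary that is generic over $E$. Every unitary $u$ is a product $(uy_1^*)y_1$ of two of these, where $y_1$ is generic over $Eu$. Thus $\cl(E)=\M$, and $\ind$ is trivial by Lemma \ref{lem:basic}(6).
\end{proof}

\begin{thm}\label{thm:canon}
On a pseudomatricial II$_1$ factor, $\ind^e$ is the weakest nontrivial independence relation. That is, if $\ind$ is any nontrivial independence relation, then $A\ind_CB$ implies $A\ind^e_CB$.
\end{thm}

\begin{proof}
Take $W$ regular over $C$ with $A\subseteq\gen{W}$, and move it over $AC$ so that $W\ind_{AC}B$. Then $W\ind_CB$. It suffices to show that $\chi(w\mid BC)\ge\chi(w\mid C)$ for each finite subtuple $w$ of $W$.

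Given $L$ and $\varepsilon$, let $\Pi$ be a play over $C$ as in Lemma \ref{lem:reach}, with $a=w$. Move it over $Cw$ so that $\Pi\ind_{Cw}B$. Then $\Pi\ind_CB$. List the coordinates of $h_1,g_1,\dots,h_m,g_m$ in order. Each coordinate of each $g_j$ is generic over $C$ together with the earlier coordinates. By base monotonicity, it is also independent from $B$ over that set. By Proposition \ref{prop:key}, it remains generic when $B$ is added. Hence $\Pi$ is a play over $BC$. So \eqref{eq:transfer} gives
$$P\varphi-\varphi(w)\ge\chi(w\mid C)-\varepsilon$$
for every $L$-Lipschitz predicate $\varphi$ over $BC$. As $L$ and $\varepsilon$ were arbitrary, we are done.
\end{proof}

In particular, $\ind^e$ does not depend on our choice of reference measure, or on the matrix ultraproduct used to represent the theory.

\begin{cor}
Let $\ind$ be a nontrivial independence relation on a pseudomatricial II$_1$ factor. Then $\cl(C)\subseteq\cl^e(C)$ for all $C$. If $A\ind_CB$, then $A$ and $B$ are free with amalgamation over $\cl^e(C)$. If $A\ind_\emptyset B$, then $\gen{A}$ and $\gen{B}$ are free.
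\end{cor}

\begin{proof}
The first two assertions follow from Theorems \ref{thm:canon} and \ref{thm:free}. For the third, $\cl^e(\emptyset)$ is a von Neumann subalgebra invariant under all inner automorphisms, so it is either $\C$ or $\M$. It is not $\M$, by Theorem \ref{thm:exist} and Lemma \ref{lem:basic}(6).
\end{proof}

\section{Concluding Remarks}

The difficulty met in \cite{GHS} was the extension axiom. Theorem \ref{thm:neg} shows that it cannot be overcome while keeping all the other axioms and strictness, because a diffuse base always absorbs its relative commutant. For pseudomatricial factors, Theorems \ref{thm:exist} and \ref{thm:free} show that all the other axioms can be kept once strictness is given up. We do not know whether $\ind^e$ is the only nontrivial independence relation on such a factor. Nor do we know whether the free group factors have a nontrivial one: they do not have property Gamma, and they are not pseudomatricial \cite{Pet}. Finally, our results do not settle whether a model-complete II$_1$ factor exists, a question also raised in \cite{GHS}. By \cite{FJP}, such a factor $M$ could not have $M_2(M)$ embedded in an ultrapower of $M$.

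\end{document}
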